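\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\MO}{\mathscr{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BL}{\mathcal{B}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{On Unlimited Sampling with Few Bits:\\ Near-Optimal Oversampling in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A modulo analog-to-digital converter gains dynamic range by oversampling. How much oversampling it needs depends on the accuracy of its samples. To add $\nu B$ bits of range to a $B$-bit converter, the known worst-case guarantees for recovery without side information require an oversampling factor exponential in $\nu$.

In this paper we show that a factor $O(\nu\log\nu)$ is enough as soon as $B\ge C\log^4\nu$, while no decoder can work below $\nu/6$. The result holds for every bounded bandlimited signal, for adversarial noise and for finite records. The decoder is deterministic and uses polynomially many bit operations per sample. In particular, a dynamic range $\DR$ can be recovered from samples of $O((\log\log\DR)^4)$ bits at oversampling $O(\log\DR)$.

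The method depends on the arithmetic of the uniform grid, and we show that this dependence is essential. If the sampling times are displaced by known and exponentially small random amounts, then unfolding a single tone is as hard as Learning With Errors, although the samples still determine the answer.
\end{abstract}

\begin{IEEEkeywords}
Analog-to-digital conversion, bandlimited functions, Erd\H{o}s--Szekeres products, Learning With Errors, modulo sampling, quantization.
\end{IEEEkeywords}

\section{Introduction}

An analog-to-digital converter (ADC) spends two resources: the number of samples it takes, and the number of bits it resolves in each. Oversampled converters exchange the first for the second, and much of their theory concerns the rate of this exchange. We study that rate for the modulo ADC.

\subsection{The Unlimited Sampling Theorem and the Price of Noise}

Bhandari, Krahmer and Raskar \cite{BKR} proposed to fold a bandlimited signal into an interval $[-\lambda,\lambda)$ before sampling it. They proved that exact folded samples can be unfolded at a fixed multiple of the Nyquist rate, whatever the amplitude. Their algorithm is efficient and uses no reset counts and no unfolded samples.

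Once the samples are noisy, the amplitude matters again. Suppose that the errors are at most $2^{-B}\lambda$, as for a $B$-bit quantizer, and that the signal exceeds the threshold by a factor $\DR=2^\ell$. We call
\[
\nu=\ell/B
\]
the \emph{extension factor}, and we write $L$ for the ratio of the sampling rate to the Nyquist rate.

The algorithm of \cite{BKR} applies a finite difference of order $n$. This attenuates the signal by about $L^{-n}$ and amplifies the noise by up to $2^n$. The noise forces $n<B$, and the signal then forces $L\gtrsim 2^{\nu}$. Counting bits, on the other hand, only forces $L\gtrsim\nu$. The gap is exponential. It is natural to ask whether this is the price of decoding efficiently and without side information.

\subsection{A Solution via Lagged Differences}

The gap can be closed almost entirely, with no change to the converter. Consider the difference with lag $a$,
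\[
(\Delta_a x)[k]=x[k+a]-x[k].
\]
It commutes with folding just as $\Delta=\Delta_1$ does, and it attenuates the signal as long as $a$ is small compared with $L$. Different lags amplify different noise frequencies, so the noise gain of a product can be far below the product of the gains. For example,
\[
(z-1)^2(z^2-1)(z^3-1)(z^4-1)(z^5-1)=1-2z+z^3+z^5-2z^8+z^{11}+z^{13}-2z^{15}+z^{16}
\]
is a difference of order six with noise gain $12$ instead of $64$. By a theorem of Belov and Konyagin \cite{BK}, suitable lags bring the gain at order $n$ down to $\exp(O(\log^4n))$.

Two tasks remain. The lags must be found efficiently and kept below the oversampling factor. The product must also be inverted. Its kernel contains polynomials multiplied by periodic sequences of many periods, whereas the kernel of $\Delta^n$ contains only polynomials. We invert it with a finite filter that is divisible by the product and nearly transparent to the signal.

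\subsection{Contributions and Overview of Results}

\begin{enumerate}
\item[$\mathrm C_1)$] We give an algorithm that reduces the required oversampling from $2^\nu$ to $O(\nu\log\nu)$ (Theorem~\ref{thm:main}).
\item[$\mathrm C_2)$] We show that this is optimal up to the factor $\log\nu$ among all decoders. We also show that decoders built on an integer filter need on the order of $\log\ell$ bits per sample when $L$ is polynomial in $\ell$, where ours uses $O(\log^4\ell)$ (Theorem~\ref{thm:lower}).
\item[$\mathrm C_3)$] We prove, under a standard cryptographic assumption, that no comparable algorithm exists for a randomly perturbed clock (Theorem~\ref{thm:hard}).
\end{enumerate}
The main result can be summarized as follows.

\begin{theorem*}[Unlimited Sampling with Few Bits]
There is an absolute constant $C$ with the following property. Suppose that $\nu=\ell/B\ge2$ and
\[
B\ge C\log^4\nu,\qquad L\ge C\nu\log\nu .
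\]
Let $g$ be bandlimited with $\|g\|_\infty\le2^\ell\lambda$. Take any $N\ge C\ell^22^\ell$ consecutive modulo samples of $g$, each with an arbitrary error of size at most $2^{-B}\lambda$. Then a deterministic algorithm returns all $N$ unfolded samples, up to these same errors and one additive multiple of $2\lambda$. It uses $\ell^{O(1)}$ bit operations per sample.
\end{theorem*}

The long record is needed only to treat frequencies near zero. The algorithm of \cite{BKR} uses a window of $6\cdot 2^\ell$ samples for the same purpose. For signals with a spectral gap at the origin, our algorithm works on short records and leaves no additive ambiguity. Our absolute constants are large, and the results should be read as asymptotic.

\subsection{Related Problems in Other Fields and Recent Work}

\begin{itemize}
\item \textbf{Difference-based recovery.} Yan \emph{et al.} \cite{Yan} sharpened the condition of \cite{BKR} to $(\pi/L)^n\|g\|_\infty+2^n\|\eta\|_\infty<\lambda$, where $\eta$ is the noise. This still requires $L>\pi2^{\nu}$. The recent method of Liang and Wahls \cite{LW} retains the factor $2^n$, and its guarantee is conditional on the accuracy of a learned estimate.

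\item \textbf{Prediction and spectral methods.} Linear prediction can approach the information-theoretic limits \cite{Ord,RO}, but it must be started from unfolded samples or from known decay of the signal. A record from the middle of a persistent signal offers neither. Spectral methods use a bound on the number of folds or on their support \cite{BKP,AME}, or an extra bit that marks them \cite{Ber}.

\item \textbf{Integer filters and stability.} Integer combinations of modulo samples are the basis of integer-forcing decoders \cite{RO2}. Romero and Shafkulovska \cite{RS} connect folded sampling with integer Chebyshev polynomials. They prove that recovery from equispaced samples is unstable without an a priori bound, and stable under an energy bound.

\item \textbf{Products of binomials.} Erd\H{o}s and Szekeres \cite{ES} asked how small $\prod_j(1-z^{a_j})$ can be on the unit circle. The approach through nonnegative cosine polynomials was developed by Atkinson, Odlyzko and Kolountzakis \cite{Atk,Odl,Kol}, and led to the bound of \cite{BK}. The estimates in our Lemma~\ref{lem:sine} and Proposition~\ref{prop:cascade} are due in substance to Belov and Konyagin. We give a short constructive proof because the decoder needs control of the lags, the order and the running time. Such products also occur in the Prouhet--Tarry--Escott problem \cite{BI}, and multiple lags are used in polynomial phase estimation \cite{BSG}.

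\item \textbf{Sigma-delta modulation.} G\"unt\"urk \cite{Gun} obtained exponential accuracy by replacing the plain differences of \cite{DD} with better filters. His filters have real coefficients and sit in a feedback loop. Ours must have integer coefficients, since the quantizer has no memory.

\item \textbf{Hardness.} Section~\ref{sec:hard} packs a Learning With Errors secret into one integer, an idea taken from \cite{BLPRS}. Related hardness results for periodic measurements in high dimension appear in \cite{SZB}.
\end{itemize}

\subsection{Organization of this Paper}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:limits} proves the lower bounds. Section~\ref{sec:rec} develops the algorithm and its guarantee. Section~\ref{sec:hard} treats perturbed clocks, and Section~\ref{sec:conc} lists what remains open.

\subsection{Notation}

Let $\BL_\Omega$ be the space of bounded continuous real functions whose distributional Fourier transform is supported in $[-\Omega,\Omega]$. No decay is assumed. For $0<\Omega_0\le\Omega$, the subspace $\BL_{\Omega_0,\Omega}$ consists of the functions with spectrum in $\Omega_0\le|\omega|\le\Omega$. We use two classical inequalities.
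\begin{itemize}
\item \emph{Bernstein:} $\|f'\|_\infty\le\Omega\|f\|_\infty$ for $f\in\BL_\Omega$.
\item \emph{Bohr} \cite{Hor}: each $f\in\BL_{\Omega_0,\Omega}$ has a primitive bounded by $\frac{\pi}{2\Omega_0}\|f\|_\infty$.
\end{itemize}
The sampling period is $T$, and $L=\pi/(\Omega T)\ge1$.

A \emph{filter} is a real Laurent polynomial $F=\sum_jF_jz^j$. It acts on sequences by $(Fx)[k]=\sum_jF_jx[k+j]$, and on functions by the corresponding shifts $jT$. Thus $\Delta_a=z^a-1$. We write $\|F\|_p$ for the $\ell^p$ norm of the coefficients, and $\|F\|_\op$ for the operator norm on the function space in use. If $F$ has at most $r$ nonzero coefficients, then
\begin{equation}\label{eq:norms}
\|F\|_1\le\sqrt r\,\|F\|_2\le\sqrt r\max_{|z|=1}|F(z)|.
\end{equation}
Logarithms are natural unless a base is shown, and all implied constants are absolute.

\section{Noisy Modulo Samples and Integer Filters}\label{sec:model}

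\subsection{Mathematical Model}

From now on we scale amplitudes so that $2\lambda=1$. The folding map is then $\MO(x)=x-\lfloor x+\frac12\rfloor$. Fix integers $\ell\ge2$ and $B\ge1$. The signal $g\in\BL_\Omega$ satisfies $\|g\|_\infty\le2^{\ell-1}$, and its samples are $\gamma[k]=g(kT)$. We observe a record
\begin{equation}\label{eq:model}
y[k]=\gamma[k]+\eta[k]-\varepsilon[k],\qquad 0\le k<N,
\end{equation}
where $\varepsilon[k]\in\Z$, $|y[k]|\le1$ and $\|\eta\|_\infty\le2^{-B-1}$.

This covers noise added before or after folding. It also covers \emph{$B$-bit samples}, for which $[-\frac12,\frac12)$ is cut into $2^B$ equal cells and $y[k]$ is the midpoint of the cell containing $\MO(\gamma[k])$.

To \emph{unfold} the record is to find the \emph{residual} $\varepsilon$. This yields the noisy unfolded samples
\[
u=y+\varepsilon=\gamma+\eta .
\]
Since $\BL_\Omega$ contains the constants, in general $\varepsilon$ can be found only up to an additive integer.

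\subsection{Integer Filters Commute with Folding}

The first step of \cite{BKR} uses only that $\Delta^n$ has integer coefficients.

\begin{proposition}\label{prop:commute}
Let $P$ be a filter with integer coefficients. If
\begin{equation}\label{eq:small}
\|P\gamma\|_\infty+\|P\|_1\|\eta\|_\infty<\tfrac12,
\end{equation}
then $Pu=\MO(Py)$ and $P\varepsilon=\MO(Py)-Py$ wherever $Py$ is defined.
\end{proposition}

\begin{proof}
The sequence $Pu-Py=P\varepsilon$ is integer valued, and $|Pu|<\frac12$.
\end{proof}

\section{On the Limits of Unfolding}\label{sec:limits}

We first record what cannot be done. The first bound is the usual entropy count and applies to every decoder. The second applies to every decoder that starts from Proposition~\ref{prop:commute}.

\begin{theorem}[Necessary Conditions]\label{thm:lower}
Let $\nu=\ell/B$.
\begin{enumerate}
\item[(a)] Suppose that $N\ge6L$ consecutive $B$-bit samples determine $\varepsilon$ up to a constant, for every $g\in\BL_\Omega$ with $\|g\|_\infty\le2^{\ell-1}$. Then $L\ge\nu/6$.
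\item[(b)] Suppose that a nonzero integer filter satisfies \eqref{eq:small} for all admissible $g$ and $\eta$. Then $2^B>\ell/\log_2(c_0L)$, where $c_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $L'=\lceil2L\rceil\le3L$ and $m=\lfloor(N-1)/L'\rfloor\ge N/(6L)$. With $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$, consider
\[
g(t)=\sum_{j=1}^m c_j\operatorname{sinc}^2\Big(\frac{t}{L'T}-j\Big),\qquad c_j\in\Z,\quad|c_j|\le2^{\ell-1}.
\]
These functions lie in $\BL_\Omega$. They are bounded by $2^{\ell-1}$, because the integer translates of $\operatorname{sinc}^2$ sum to one. Their residuals satisfy $\varepsilon[0]=0$ and $\varepsilon[jL']=c_j$, so different choices of $(c_j)$ must give different records. Hence $2^{BN}\ge2^{\ell m}$, which proves the claim.

(b) Taking $g=0$ shows that $\|P\|_1<2^B$, so the number $r$ of nonzero coefficients is less than $2^B$. Taking for $g$ a tone of amplitude $2^{\ell-1}$ and suitable phase shows that $|P(e^{i\omega})|\le2^{-\ell}$ for $|\omega|\le\pi/L$.

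Tur\'an's lemma \cite{Naz} states that the maximum of an $r$-term trigonometric polynomial on the circle is at most $(c_0/\mu)^{r-1}$ times its maximum on any arc of normalized length $\mu$. Here $\mu=1/L$, and the maximum on the circle is at least $\|P\|_2\ge1$. Thus $(c_0L)^{r-1}\ge2^\ell$.
\end{proof}

\section{Recovery Conditions and a Reconstruction Algorithm}\label{sec:rec}

\subsection{Overview of the Recovery Scheme}

We construct two filters. The first is a product $P$ of lagged differences which satisfies \eqref{eq:small}. It gives us $Pu$ exactly. The second is a filter $G$ that is a multiple of $P$, so that $Gu$ can be computed from $Pu$. Because $G$ passes the signal and has a small noise gain, $Gu$ is close enough to $u$ for the residual to be found by rounding.

Throughout this section, $M$ is a power of two with
\begin{equation}\label{eq:M}
2\le M\le\min\{L/8,\ \ell\}.
\end{equation}
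All lags in $P$ will be smaller than $M$.

\subsection{Towards a Recovery Guarantee: Choosing the Lags}

We build $P$ from blocks $\Delta_1\Delta_2\cdots\Delta_n$. The size of a block on the unit circle is governed by the Dirichlet kernel of order $n$. The next lemma chooses the block lengths so that the sum of these kernels is nonnegative. The choice is made by the method of conditional expectations \cite{Rag}.

\begin{lemma}\label{lem:sine}
Let $M=2^U$ with $U\ge1$. Let $H\ge4000(U+1)^2$ be an integer, and put $J=(2U+1)H$. In time polynomial in $J$ and $M$, one can compute integers $n_1,\dots,n_J\in[0,M)$ such that
\begin{equation}\label{eq:sine}
\sum_{j=1}^J\sin\big((n_j+\tfrac12)x\big)\ge0\quad(0\le x\le\pi),
\qquad\sum_{j=1}^Jn_j\ge\frac{JM}{16}.
\end{equation}
\end{lemma}

\begin{proof}
Assign $H$ of the indices $j$ to each of the levels $0,\dots,U-1$, and the other $(U+1)H$ indices to level $U$. An index at level $i$ will receive a value $n_j\in\{0,\dots,2^i-1\}$. Write $\mathbb E_j$ for the average over that range.

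\emph{Selection.} Let $Q=128(U+1)M$ and $\theta=1/(100(U+1))$. Define the test functions
\[
\phi_0(n)=n/M,\qquad \phi_p(n)=\sin\big((n+\tfrac12)x_p\big),\quad x_p=\pi p/Q\quad(1\le p\le Q).
\]
Let $\tilde\phi_p(n)\in[-1,1]$ be a multiple of $\theta$ within $\theta$ of $\phi_p(n)$. Put $\psi_{p,j}(n)=\tilde\phi_p(n)-\mathbb E_j\tilde\phi_p$, so that $|\psi_{p,j}|\le2$. Choose $n_1,n_2,\dots$ in turn, with $n_m$ minimizing
\[
\Psi_m=\sum_{p=0}^Q\ \prod_{j\le m}\big(1-\theta\psi_{p,j}(n_j)\big).
\]
This takes polynomial time in exact rational arithmetic. The average of $\Psi_m$ over the choices of $n_m$ is $\Psi_{m-1}$, so $\Psi_J\le Q+1$.

Each product in $\Psi_J$ is positive, and hence at most $Q+1$. Since $\log(1-t)\ge-t-t^2$ for $|t|\le\frac12$, we obtain
\[
\sum_j\psi_{p,j}(n_j)\ge-4\theta J-\theta^{-1}\log(Q+1).
\]
Returning from $\tilde\phi_p$ to $\phi_p$ costs at most $2\theta J$. We have $6\theta J\le0.12H$. Also $\log(Q+1)\le4(U+1)$, so $\theta^{-1}\log(Q+1)\le0.1H$. Therefore
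\begin{equation}\label{eq:dev}
\sum_j\phi_p(n_j)\ge\sum_j\mathbb E_j\phi_p-0.22H\qquad(0\le p\le Q).
\end{equation}

\emph{The sum of the lengths.} For $p=0$, each index at level $U$ has mean $(M-1)/(2M)\ge\frac14$. Thus
\[
\frac1M\sum_jn_j\ge\frac{(U+1)H}4-0.22H\ge\frac{(U+1)H}8\ge\frac J{16}.
\]

\emph{The sine sum.} For $0\le x\le\pi/M$ every term is nonnegative. Now take a grid point $x_p\ge\pi/M$. At level $i$,
\[
\mathbb E_j\phi_p=\frac{\sin^2(2^ix_p/2)}{2^i\sin(x_p/2)}\ge0 .
\]
Some level $i\in\{0,\dots,U\}$ has $\pi/2<2^ix_p\le\pi$, and at that level the mean is at least $1/\pi$. By \eqref{eq:dev}, the sine sum at $x_p$ is at least $H/\pi-0.22H>0.09H$. The sum has Lipschitz constant at most $JM$, and $JM\pi/Q<0.05H$. Since $\pi/M$ is a grid point, the sum is positive on all of $[\pi/M,\pi]$.
\end{proof}

\begin{proposition}\label{prop:cascade}
Assume \eqref{eq:M}. In time $\ell^{O(1)}$ one can compute an integer $J=O(\ell/M+\log^3M)$ and a product $P$ of $K$ lagged differences, all with lags less than $M$, such that
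\[
\max\{2\ell,M,100\}\le K\le JM,\qquad\|P\|_1\le(3M)^J,\qquad\|P\gamma\|_\infty\le2^{-K}\|g\|_\infty .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:sine} with
\[
H=\max\Big\{4000(U+1)^2,\ \Big\lceil\frac{32\ell}{(2U+1)M}\Big\rceil\Big\},
\]
and put
\[
P=\prod_{j=1}^J\ \prod_{a=1}^{n_j}(z^a-1),\qquad K=\sum_jn_j .
\]
The bound on $J$ is immediate, and the bounds on $K$ follow from $JM/16\le K\le JM$. By Bernstein's inequality, each factor has norm at most $a\Omega T\le\pi/8<\frac12$ on $\BL_\Omega$. This gives the bound on $P\gamma$.

It remains to bound $\|P\|_1$. We have
\[
\frac12+\sum_{a=1}^n\cos ax=\frac{\sin((n+\frac12)x)}{2\sin(x/2)}.
\]
Hence \eqref{eq:sine}, together with evenness and periodicity, gives
\[
S(x):=\sum_j\sum_{a=1}^{n_j}\cos ax\ge-J/2\qquad\text{for all real }x.
\]
Let $\rho=M/(M+1)$. From $|1-\rho e^{it}|^2=(1-\rho)^2+\rho|1-e^{it}|^2$ we get
\[
\log|1-e^{it}|\le\frac12\log\frac1\rho-\sum_{m\ge1}\frac{\rho^m}{m}\cos mt .
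\]
Summing over the factors of $P$ yields
\[
\log|P(e^{ix})|\le\frac K2\log\frac1\rho-\sum_{m\ge1}\frac{\rho^m}mS(mx)
\le\frac J2+\frac J2\log(M+1).
\]
So $|P|\le(e(M+1))^{J/2}\le(3M/2)^J$ on the unit circle. The filter has at most $JM^2$ coefficients, and $\sqrt J\,M\le2^J$. Now apply \eqref{eq:norms}.
\end{proof}

\subsection{Recovery of Samples from Lagged Differences}

We next construct a multiple of $P$ that passes the signal. The building blocks are the triangular averages
\[
A_a=\frac1{a^2}\sum_{|j|<a}(a-|j|)z^j .
\]
On the unit circle, $A_a=|z^a-1|^2/(a^2|z-1|^2)\in[0,1]$. It equals $1$ at $z=1$ and vanishes at the other $a$-th roots of unity. We sharpen these averages with the polynomial of Kaiser and Hamming \cite{KH},
\[
\Phi(t)=\sum_{j=K+1}^{2K+1}\binom{2K+1}{j}t^j(1-t)^{2K+1-j}.
\]
For $t\in[0,1]$, this is the probability that a majority of $2K+1$ independent trials succeed, when each succeeds with probability $t$. Consequently
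\begin{equation}\label{eq:Phi}
t^{K+1}\mid\Phi(t),\qquad1-\Phi(t)=\Phi(1-t),\qquad0\le\Phi(t)\le\min\{1,2t\}\quad(0\le t\le1),
\end{equation}
where the last bound is Markov's inequality. The binomial coefficients in $\Phi$ sum to $4^K$. Hence, for any operator $X$,
\begin{equation}\label{eq:Phiop}
\|X\|_\op\le\tfrac1{16}\quad\Longrightarrow\quad
\|\Phi(X)\|_\op\le4^K16^{-K-1}\big(\tfrac{17}{16}\big)^K\le\tfrac1{16}3^{-K}.
\end{equation}

For an integer $R\ge2$, define
\begin{equation}\label{eq:G}
\Lambda=\prod_{a=2}^M\Phi(A_a),\qquad\Lambda_0=\Phi(A_R),\qquad G=\Lambda(1-\Lambda_0).
\end{equation}
The low-pass filter $\Lambda$ removes the roots of $P$ other than $1$. The narrow notch $1-\Lambda_0$ removes the root at $1$. The coefficients of $G$ are supported in $[-d,d]$, where $d=(2K+1)(R+M^2)$.

\begin{proposition}\label{prop:G}
Let $P$ and $K$ be as in Proposition~\ref{prop:cascade}, and let $\|g\|_\infty\le2^{\ell-1}$.
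\begin{enumerate}
\item[(i)] $G/P$ is a Laurent polynomial, and $\|G\|_1\le8KM$.
\item[(ii)] If $g\in\BL_\Omega$ and $R\ge80\sqrt K\,2^\ell$, then
$\|\Delta(G\gamma-\gamma)\|_\infty\le2^{1-K}\|g\|_\infty+\frac18$.
\item[(iii)] If $g\in\BL_{\Omega_0,\Omega}$ and $R\ge8\pi/(\Omega_0T)$, then
$\|G\gamma-\gamma\|_\infty\le3\cdot2^{-K}\|g\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Every root of $P$ has multiplicity at most $K$. A root other than $1$ is a zero of some $A_a$ with $2\le a<M$, and $A_a^{K+1}$ divides $\Lambda$. The root $1$ is a zero of $1-A_R$, and $(1-A_R)^{K+1}$ divides $1-\Lambda_0$. So $P$ divides $G$.

The filter $\Lambda$ has at most $3KM^2$ coefficients and takes values in $[0,1]$ on the circle. Thus $\|\Lambda\|_1\le\sqrt{3K}\,M$. The filters $\Lambda_0$ and $\Delta\Lambda_0$ each have at most $6KR$ coefficients. On the circle, \eqref{eq:Phi} gives
\[
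\Lambda_0^2\le2A_R,\qquad|z-1|^2\Lambda_0^2\le4|z-1|^2A_R^2\le16A_R/R^2 .
\]
The mean of $A_R$ over the circle is $1/R$. By Parseval's identity and \eqref{eq:norms},
\begin{equation}\label{eq:L0}
\|\Lambda_0\|_1\le\sqrt{12K},\qquad\|\Delta\Lambda_0\|_1\le10\sqrt K/R .
\end{equation}
Therefore $\|G\|_1\le\sqrt{3K}\,M(1+\sqrt{12K})\le8KM$.

(ii) The coefficients of $A_a$ form a symmetric probability distribution with variance $(a^2-1)/6$. By Taylor's formula and Bernstein's inequality, for $a\le M$ we have
\[
\|1-A_a\|_\op\le(a\Omega T)^2/12<\tfrac1{16}\quad\text{on }\BL_\Omega .
\]
Write $\Phi(A_a)=1-\Phi(1-A_a)$ and use \eqref{eq:Phiop}. Since $M\le K$,
\begin{equation}\label{eq:Lam}
\|\Lambda-1\|_\op\le\big(1+\tfrac1{16}3^{-K}\big)^M-1\le2^{-K}.
\end{equation}
In particular, $\|\Lambda g\|_\infty\le2\|g\|_\infty\le2^\ell$. The claim now follows from \eqref{eq:L0}, \eqref{eq:Lam} and the identity
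\begin{equation}\label{eq:split}
G-1=(\Lambda-1)-\Lambda_0\Lambda .
\end{equation}

(iii) We work on $\BL_{\Omega_0,\Omega}$. The operator $(Vf)(t)=T^{-1}\int_0^Tf(t+s)\,ds$ satisfies $\|V-1\|_\op\le\Omega T/2\le\frac12$. So each $f$ in this space equals $Vh$ for some $h$ in it with $\|h\|_\infty\le2\|f\|_\infty$.

Let $E=R^{-1}(1+z+\dots+z^{R-1})$. By Bohr's inequality,
\[
|(Ef)(t)|=\Big|\frac1{RT}\int_0^{RT}h(t+s)\,ds\Big|\le\frac{2\pi}{R\Omega_0T}\|f\|_\infty\le\frac14\|f\|_\infty .
\]
As $A_R=z^{1-R}E^2$, we get $\|A_R\|_\op\le\frac1{16}$. Then $\|\Lambda_0\|_\op\le2^{-K}$ by \eqref{eq:Phiop}. Combine this with \eqref{eq:Lam} and \eqref{eq:split}.
\end{proof}

\subsection{The Algorithm and its Guarantee}

We distinguish two cases:
\begin{align*}
&\text{\emph{low-pass:}}&&g\in\BL_\Omega,&&R=80\lceil\sqrt K\rceil2^\ell;\\
&\text{\emph{band-pass:}}&&g\in\BL_{\Omega_0,\Omega},&&R=\lceil8\pi/(\Omega_0T)\rceil .
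\end{align*}
Put $D=\deg P$ and $N_0=2d+D+1$.

\medskip
\noindent\textbf{Algorithm 1: Recovery by Lagged Differences}

\noindent\textbf{Data:} a record $y$ of length $N\ge N_0$, and the parameters $\ell,M$ (also $\Omega_0T$ in the band-pass case).

\noindent\textbf{Result:} an integer sequence $\tilde\varepsilon$ and the samples $\tilde\gamma=y+\tilde\varepsilon$.
\begin{enumerate}
\item Compute $P$ by Proposition~\ref{prop:cascade}.
\item Compute $v=\MO(Py)$.
\item On $0\le k<N_0$, solve the recurrence $Pw=v$ with $w[0]=\dots=w[D-1]=0$.
\item Compute $e[k]=(Gw)[k]-y[k]$ for $d\le k\le d+D$.
\begin{itemize}
\item Band-pass: let $\tilde\varepsilon[k]$ be the integer nearest to $e[k]$.
\item Low-pass: set $\tilde\varepsilon[d]=0$, and let $(\Delta\tilde\varepsilon)[k]$ be the integer nearest to $(\Delta e)[k]$.
\end{itemize}
\item Extend $\tilde\varepsilon$ to the whole record, in both directions, by the recurrence $P\tilde\varepsilon=v-Py$.
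\end{enumerate}
\medskip

\begin{theorem}[Unlimited Sampling Theorem with Few Bits]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $y$ be a record of the form \eqref{eq:model}, let $M$ be a power of two satisfying \eqref{eq:M}, and suppose that
\begin{equation}\label{eq:B}
B\ge C_0\Big(\frac{\ell\log M}{M}+\log^4M\Big),\qquad N\ge N_0 .
\end{equation}
\begin{enumerate}
\item[(a)] In the low-pass case, $N_0=O(\ell^22^\ell)$, and Algorithm 1 returns $\tilde\gamma=\gamma+\eta+m$ on the whole record, for one integer $m$.
\item[(b)] In the band-pass case, $N_0=O\big(\ell^4+\ell^2/(\Omega_0T)\big)$, and Algorithm 1 returns $\tilde\gamma=\gamma+\eta$ on the whole record.
\end{enumerate}
In both cases the algorithm uses $N(\ell\log N_0)^{O(1)}$ bit operations.
\end{theorem}

\begin{proof}
Choose $C_0$ so that \eqref{eq:B} implies $2^B\ge100(3M)^J$. We may lower $B$ to the least integer with the latter property. To work with finite words, we round $y$ to $B+1$ binary places. This leaves $\varepsilon$ unchanged and at most doubles the noise bound. Since $8KM+1\le8JM^2+1\le(3M)^J$, Propositions~\ref{prop:cascade} and~\ref{prop:G}(i) give
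\begin{equation}\label{eq:three}
\|P\|_1\|\eta\|_\infty\le\tfrac1{100},\qquad
(\|G\|_1+1)\|\eta\|_\infty\le\tfrac1{100},\qquad
2^{-K}\|g\|_\infty\le\tfrac1{100}.
\end{equation}

\emph{Steps 2 and 3.} Condition \eqref{eq:small} holds, so $v=Pu$ and $v-Py=P\varepsilon$. The leading and constant coefficients of $P$ are $\pm1$, so its recurrence can be run in either direction. The sequence $w-u$ is annihilated by $P$ on the first $N_0$ samples. Since $P$ divides $G$, it follows that $Gw=Gu$ for $d\le k\le d+D$.

\emph{Step 4.} On this range,
\[
e-\varepsilon=Gu-u=(G\gamma-\gamma)+(G\eta-\eta).
\]
In the band-pass case, Proposition~\ref{prop:G}(iii) and \eqref{eq:three} give $|e-\varepsilon|\le\frac4{100}$. Hence $\tilde\varepsilon=\varepsilon$ there. In the low-pass case, Proposition~\ref{prop:G}(ii) gives $|\Delta e-\Delta\varepsilon|\le\frac4{100}+\frac18<\frac12$. Hence $\tilde\varepsilon=\varepsilon-\varepsilon[d]$ there.

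\emph{Step 5.} The difference $\tilde\varepsilon-\varepsilon$ solves the homogeneous recurrence and is constant on $D+1$ consecutive indices. Constants are solutions, because $P(1)=0$. So the difference equals the same constant on the whole record.

\emph{Record length.} We have $K=O(\ell+M\log^3M)=O(\ell\log^3\ell)$ and $D\le KM$. Thus $N_0=O(KR+KM^2)$, which gives both stated bounds.

\emph{Cost.} Step 1 takes time $\ell^{O(1)}$. Steps 2 and 5 take $O(D)$ operations per sample, on numbers of $O(B+\ell)$ bits. Step 3 consists of $K$ lagged cumulative sums, so $w$ has $O(B+K\log N_0)$ bits. In Step 4, each $A_a$ and $A_R$ is applied by two running sums and a division, and $\Phi$ is applied by Horner's rule. This makes $O(KM)$ passes over $N_0$ rational numbers, each of $(\ell\log N_0)^{O(1)}$ bits.
\end{proof}

\begin{proof}[Proof of the theorem in the Introduction]
Let $C_1$ be a large constant, and let $M$ be the power of two in $[C_1\nu\log\nu,\,2C_1\nu\log\nu)$. Then $\log M\le C_2\log\nu$ with $C_2=O(\log C_1)$. Fix $C_1$ so that $C_0C_2/C_1\le\frac12$. Since $\ell=\nu B$, we get $C_0\ell(\log M)/M\le B/2$.

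Now take $C$ large in terms of $C_1$. The hypothesis $B\ge C\log^4\nu$ gives $C_0\log^4M\le B/2$ and $M\le\ell$. The hypothesis $L\ge C\nu\log\nu$ gives $M\le L/8$. So Theorem~\ref{thm:main}(a) applies, and $\log N_0=O(\ell)$.
\end{proof}

The theorem also covers unbounded noise and images. If the noise is Gaussian with standard deviation $s$, and $s\sqrt{2\log(2N/p)}\le2^{-B-1}$, then the conclusion holds with probability at least $1-p$. If an image is bandlimited in each variable, then unfolding every row and one column determines its residual up to one integer.

\section{Exploring the Role of the Uniform Clock}\label{sec:hard}

Algorithm 1 relies on identities among equally spaced points. One might hope that a generic method, such as lattice reduction, would do as well for any known sampling times. We show that this is unlikely even for the simplest signal.

Fix $0<c<\frac12$, and put $B=\lfloor\ell^c\rfloor$, $L=8\ell$ and $N=\ell^5$. In the \emph{tone problem with jitter $\delta$}, the signal is
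\[
g(t)=S\cos\Omega t,\qquad|S|\le2^{\ell-1},
\]
and only $S$ is unknown. It is sampled at the times $t_k=(k+\xi_k)T$ for $0\le k<N$, where the $\xi_k$ are independent and uniform on $[0,\delta]$. The decoder receives the $B$-bit modulo samples and may read the $\xi_k$ to any polynomial number of digits. It must output the residual.

We use the Learning With Errors (LWE) assumption in the following form.

\medskip
\noindent\textbf{Assumption (LWE).} \emph{Fix $0<\tau<1$ and let $q=2^{\lceil n^\tau\rceil}$. Let the $a_k$ be independent and uniform in $\{0,\dots,q-1\}^n$. Let the entries of $s\in\Z^n$ and the errors $e_k$ be independent rounded Gaussians of standard deviation $\sqrt n$. Then no randomized polynomial-time algorithm recovers $s$ with probability at least $\frac13$, for all large $n$, from polynomially many pairs $(a_k,b_k)$ with $b_k=\langle a_k,s\rangle+e_k\bmod q$.}
\medskip

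This is LWE with a subexponential modulus and a short secret. Its connection with worst-case lattice problems is established in \cite{Reg,ACPS}.

\begin{theorem}[Uniform and Perturbed Clocks]\label{thm:hard}
Consider the tone problem for large $\ell$.
\begin{enumerate}
\item[(a)] For $\delta=0$, it is solved deterministically in time $\ell^{O(1)}$.
\item[(b)] Let $\delta=2^{-\ell/7}$. With probability $1-o(1)$ over the clock, the data determine the residual for every $S$.
\item[(c)] Let $\delta=2^{-\ell/7}$ and assume LWE for every $\tau\in(0,1)$. No randomized algorithm running in time $\ell^{O(1)}$ finds the residual with probability at least $\frac12$ for all large $\ell$ and every $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Theorem~\ref{thm:main}(b) with $\Omega_0=\Omega$, taking for $M$ the largest power of two not exceeding $\ell$.

(b) Suppose that $S$ and $S'$ give the same data, and put $W=S-S'$. Then
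\[
|W\cos\Omega t_k-r[k]|\le2^{-B}\qquad(0\le k<N),
\]
where the integer sequence $r$ is the difference of the two residuals.

Assume first that $|W|\delta\le40L2^{-B}$. Moving each $t_k$ to $kT$ gives $|W\cos(\Omega kT)-r[k]|\le2^{7-B}$. So the zero record has the form \eqref{eq:model}, with parameters $\ell+1$ and $B-8$, for the signal $W\cos\Omega t$ with residual $r$. It also has this form for the zero signal with residual $0$. Theorem~\ref{thm:main}(b) forces $r=0$.

We show that, with high probability, no larger $W$ occurs. Cover the remaining values of $W$ to within $2^{-B}$ by at most $2^{\ell+B+2}$ points of the same range. Fix one such point $W'$.

For at least half of the indices $k$, we have $|\sin(\pi(k+\xi)/L)|\ge\frac12$ for all $\xi\in[0,1]$. For these $k$, the variable $W'\cos\Omega t_k$ ranges over an interval of some length $\rho\ge60\cdot2^{-B}$, with density at most $2/\rho$. It therefore lies within $2^{1-B}$ of an integer with probability at most
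\[
\frac2\rho(\rho+2)2^{2-B}\le\frac12 .
\]
By independence and a union bound, the failure probability is at most $2^{\ell+B+2-N/2}=o(1)$.

(c) Suppose that such an algorithm exists. Choose $\tau<1$ with $c(1+\tau)<\tau$, which is possible because $c<\frac12$. Given an LWE instance, put $\ell=7n\log_2q$ and $Z=q^{6n}$. Then $\delta=q^{-n}$, and $2^B\le\sqrt q$ for large $n$. With probability $1-o(1)$ we have $s\ne0$, and all the $|s_i|$ and the first $N$ errors $|e_k|$ are at most $n$. We work on this event.

\emph{Packing the secret.} With independent $\vartheta_k$ uniform on $[0,1)$, define
\[
\sigma=\sum_{i=1}^ns_iq^{i-1},\qquad\alpha_k=\sum_{i=1}^na_{k,i}q^{-i}+\vartheta_kq^{-n}.
\]
The integer $\sigma$ is nonzero, determines $s$, and satisfies $|\sigma|\le q^n/2$. The $\alpha_k$ are uniform on $[0,1)$ and independent of each other and of $s$. Modulo $1$, the number $q^{i-1}\alpha_k$ is within $1/q$ of $a_{k,i}/q$. Consequently
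\begin{equation}\label{eq:pack}
|\MO(b_k/q-\sigma\alpha_k)|\le2n^2/q .
\end{equation}

\emph{Building the clock.} Let $\phi_k(\xi)=Z\cos(\pi(k+\xi)/L)$. Since $L$ is an integer,
\[
|\phi_k'(\xi)|\ge2\pi Z\xi/L^2,\qquad|\phi_k''(\xi)|\le\pi^2Z/L^2\qquad(0\le\xi\le\tfrac12).
\]
For large $n$, on $[\delta^2,\delta]$ we thus have $|\phi_k'|\ge\delta^{-3}$ and $|\phi_k''/\phi_k'|\le2\delta^{-2}$.

Call a maximal interval on which $\lfloor\phi_k\rfloor$ is constant a \emph{cell}. The cells contained in $[\delta^2,\delta]$ have length at most $\delta^3$ and cover all but a fraction $O(\delta)$ of $[0,\delta]$. On each of them, $\phi_k'$ varies by a factor of at most $e^{2\delta}$.

Draw a uniform point of $[0,\delta]$, and abort if it is not in one of these cells. Otherwise let $\xi_k$ be the point of its cell at which $\phi_k(\xi_k)\equiv\alpha_k\pmod1$. Its digits can be computed by bisection. The law of $\xi_k$ is within total variation distance $O(\delta)$ of the uniform law on $[0,\delta]$.

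\emph{Simulating the samples.} Put $S=\sigma Z$, so that $|S|\le2^{\ell-1}$. Since $\sigma$ is an integer,
\[
g(t_k)=\sigma\phi_k(\xi_k)\equiv\sigma\alpha_k\pmod1 .
\]
Give the algorithm the $\xi_k$ and the $B$-bit quantizations of $\MO(b_k/q)$. The variable $\sigma\alpha_k$ is uniform modulo $1$. By \eqref{eq:pack}, a supplied sample differs from the true one with probability at most $2^{B+2}n^2/q$. The sum of these probabilities over all $k$ is $o(1)$.

The algorithm therefore finds the residual with probability at least $\frac12-o(1)$. Finally, $\varepsilon[0]$ is within $\frac12$ of $\sigma\phi_0(\xi_0)$, and $\phi_0(\xi_0)\ge Z/2$. Dividing and rounding gives $\sigma$, and hence $s$. This contradicts the assumption.
\end{proof}

Here efficiency is measured against the word length $\ell$. An exhaustive search over the amplitude takes time $2^{O(\ell)}$, and part (c) does not exclude it.

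\section{Conclusion}\label{sec:conc}

\subsection{Summary of Results}

The exponential cost of noise in unlimited sampling comes from the choice of filter. With lagged differences, an unchanged modulo ADC reaches the extension factor $\nu$ at oversampling $O(\nu\log\nu)$, provided that its samples have $C\log^4\nu$ bits (Theorem~\ref{thm:main}). The decoder is efficient and needs no side information, and its oversampling is within a logarithmic factor of what any decoder needs (Theorem~\ref{thm:lower}). Under LWE, this efficiency is lost when the clock is perturbed by an exponentially small amount (Theorem~\ref{thm:hard}).

\subsection{Future Directions}

\begin{itemize}
\item \textbf{The last logarithm.} We have not closed the gap between the sufficient oversampling $O(\nu\log\nu)$ and the necessary oversampling $\nu/6$.

\item \textbf{Fewer bits.} When $L$ is polynomial in $\ell$, the word length required by efficient integer-filter decoders lies between orders $\log\ell$ and $\log^4\ell$. Reaching the lower end appears to call for explicit Prouhet--Tarry--Escott solutions of polynomial size; see \cite{GGG} for this construction problem. By Theorem~\ref{thm:lower}(b), a bounded word length would require a different kind of decoder.

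\item \textbf{Practical filters.} The constants in Lemma~\ref{lem:sine} are far too large for hardware. The example in the Introduction shows that the noise gain already drops at low order, so a search over short products for given $B$ and $L$ seems worthwhile.

\item \textbf{Outliers.} Algorithm 1 unfolds any sufficiently long clean part of a record. It does not correct a positive fraction of arbitrary errors.
\end{itemize}

\end{document}
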